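\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{The hyperbolic-parabolic chemotaxis system for vasculogenesis:
a short proof of uniform global well-posedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The damped Euler equations coupled with a diffusing chemoattractant are considered near a stable constant state. Crin-Barat, He and Shou proved that this system is globally well-posed in critical hybrid Besov spaces, with bounds that are uniform in the relaxation parameter. A short proof of their theorem is given, in every dimension and with all of its estimates. The density is replaced by the chemical potential of the limiting Keller-Segel model, which removes the nonlinearity of order zero from the equations. An explicit bounded Fourier multiplier then provides one four-term Lyapunov functional that works at all frequencies. The relaxation limit, with its rate, is recovered as a consequence.
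\end{abstract}

\section{Introduction}

In the early stage of blood vessel formation, endothelial cells move up the gradient of a substance which they release themselves. Gamba et al.\ \cite{Gamba} described this process by the hyperbolic-parabolic chemotaxis system
\begin{equation}\label{HPC}\tag{HPC}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\e^{-1}\rho u-\mu\rho\nabla\phi=0,\\
&\partial_t\phi-\Delta\phi-a\rho+b\phi=0,\qquad x\in\R^d,\quad t>0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and velocity $u$ of the cells and the concentration $\phi$ of the attractant. The pressure $P$ is smooth, $a,b,\mu$ are positive constants, and $\e\in(0,1)$ is the relaxation parameter.

For $\mu=0$, the first two equations form the damped Euler system. Its density inherits dissipation from the velocity, as one sees by adding a cross term to the energy. This device goes back to Kawashima \cite{Ka}, and was made explicit, with a frequency-dependent weight, by Beauchard and Zuazua \cite{BZ}. Crin-Barat and Danchin \cite{CD1,CD2} combined it with a damped mode to obtain global solutions and strong relaxation limits at critical regularity; see the survey \cite{Da}. Their method has since been adapted to nonlocal forces by Lemari\'e \cite{Le} and by Danchin and Mucha \cite{DM}.

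For \eqref{HPC}, Di Russo and Sepe \cite{DS} constructed global Sobolev solutions near small constant states. Liu, Peng and Wang \cite{LPW} obtained convergence to diffusion waves in $\R^3$, at fixed friction, with the help of a time-frequency Lyapunov functional. The large friction regime is described by the variables
\begin{equation}\label{scaling}
(\rho^\e,u^\e,\phi^\e)(x,\tau):=(\rho,\e^{-1}u,\phi)(x,t),\qquad \tau=\e t,
\end{equation}
whose formal limit solves the Keller-Segel model
\begin{equation}\label{KS}\tag{KS}
\partial_\tau\rho^*+\dv(\rho^*u^*)=0,\qquad
\rho^*u^*=-\nabla P(\rho^*)+\mu\rho^*\nabla\phi^*,\qquad
(b-\Delta)\phi^*=a\rho^*.
\end{equation}
Limits of this kind were studied in \cite{DD,LT}. The work closest to ours is that of Crin-Barat, He and Shou \cite{CHS}. Their main theorem gives global solutions of \eqref{HPC} in critical spaces with bounds independent of $\e$. From it they derive decay rates and the convergence to \eqref{KS} at the rate $\e$.

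Our purpose is to give a simpler proof of that theorem, \cite[Theorem 2.1]{CHS}; the original proof is the only one we know of. No result of \cite{CHS} is used. We rely only on the usual product, composition and commutator inequalities, and on local existence for smooth data.

Section \ref{s2} contains the statements and the two ideas behind the argument. The theorem is proved in Section \ref{s3}, and the relaxation limit is deduced in Section \ref{s4}. Notation and classical tools are collected in Section \ref{s5}.

\section{Main results and strategy of proof}\label{s2}

\subsection{Main results}

Fix $\bar\rho>0$ satisfying the stability condition
\begin{equation}\label{stab}
c_0:=P'(\bar\rho)>\frac{\kappa}{b},\qquad\text{where}\quad\kappa:=\mu a\bar\rho,
\end{equation}
and put
\[
n:=\int_{\bar\rho}^{\rho}\frac{P'(z)}{z}\,dz,\qquad r:=\rho-\bar\rho,\qquad \psi:=\phi-\frac ab\bar\rho .
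\]
Choose $\delta_0>0$ such that, for $|n|\le\delta_0$, the density is a smooth positive function of $n$ and $P'(\rho)\ge c_0/2$. With $c_1:=a\bar\rho/c_0$, $G(n):=P'(\rho)-c_0$ and $H(n):=ar-c_1n$, System \eqref{HPC} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n+(c_0+G(n))\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\e^{-1}u+\nabla n-\mu\nabla\psi=0,\\
&\partial_t\psi+A\psi=c_1n+H(n),\qquad\qquad A:=b-\Delta .
\end{aligned}\right.
\end{equation}
Note that $G(0)=H(0)=H'(0)=0$.

Throughout, $s:=d/2$, $B^\sigma:=\dot B^\sigma_{2,1}$ and $\|\cdot\|_\sigma:=\|\cdot\|_{B^\sigma}$. The superscripts $\ell$ and $h$ refer to frequencies below and above the threshold $J_\e:=[-\log_2\e]+k$, where $k\in\mathbb Z$ is fixed (see Section \ref{s5}). The quantity to be bounded is $\X:=\X_L+\X_H$, with
\begin{align*}
\X_L(t):={}&\|(n,u,\psi)\|^\ell_{\Lt^\infty_t(B^s)}+\e\|(n,\psi)\|^\ell_{L^1_t(B^{s+2})}
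+\|u\|^\ell_{L^1_t(B^{s+1})}+\e^{-\frac12}\|u\|^\ell_{\Lt^2_t(B^s)}+\|\partial_t\psi\|^\ell_{L^1_t(B^s)}\\
&+\|\e^{-1}u+\nabla n-\mu\nabla\psi\|^\ell_{L^1_t(B^s)}
+\|\psi-A^{-1}(c_1n+H(n))\|^\ell_{L^1_t(B^s\cap B^{s+2})},\\
\X_H(t):={}&\e\|(n,u,\nabla\psi)\|^h_{\Lt^\infty_t(B^{s+1})}+\|(n,u)\|^h_{L^1_t(B^{s+1})}+\|\psi\|^h_{L^1_t(B^{s+3})}\\
&+\e^{-\frac12}\|u\|^h_{\Lt^2_t(B^s)}+\|\partial_t\psi\|^h_{L^1_t(B^{s+1})}.
\end{align*}

\begin{theorem}[Global well-posedness]\label{T1}
Let $d\ge1$ and $k\in\mathbb Z$, and assume \eqref{stab}. There are $\alpha,C>0$ such that the following holds for every $\e\in(0,1)$. If $(n_0,u_0)\in B^s\cap B^{s+1}$, $\psi_0\in B^s\cap B^{s+2}$ and
\[
\X_0:=\|(n_0,u_0,\psi_0)\|^\ell_s+\e\|(n_0,u_0,\nabla\psi_0)\|^h_{s+1}\le\alpha,
\]
then \eqref{sys} has a unique global solution with these data in the class
\begin{equation}\label{class}
\begin{gathered}
(n,u,\psi)^\ell\in\mathcal C_b(\R_+;B^s),\qquad (n,\psi)^\ell\in L^1(\R_+;B^{s+2}),\qquad u^\ell\in L^1(\R_+;B^{s+1}),\\
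(n,u)^h\in\mathcal C_b(\R_+;B^{s+1})\cap L^1(\R_+;B^{s+1}),\qquad
\psi^h\in\mathcal C_b(\R_+;B^{s+2})\cap L^1(\R_+;B^{s+3}).
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{main}
\X(t)\le C\X_0\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{CHS}, except that $k$ is arbitrary here, whereas it has to be small enough there. Moreover, the proof only needs $\|(n_0,u_0,\psi_0)\|_s+\e\|(n_0,u_0,\psi_0)\|_{s+1}$ to be small. The norm of the extra derivative of $\psi_0$ may be large.
\end{remark}

The bound \eqref{main} leads to the relaxation limit of \cite[Theorem 2.4]{CHS}.

\begin{theorem}[Relaxation limit]\label{T2}
Assume \eqref{stab}. If $\|\rho_0^*-\bar\rho\|_s$ is small enough, then \eqref{KS} has a unique global solution with datum $\rho_0^*$ such that $\rho^*-\bar\rho$ is small in $\mathcal C_b(\R_+;B^s)\cap L^1(\R_+;B^{s+2})$. If $\alpha$ is small enough, the solution of Theorem \ref{T1}, rescaled by \eqref{scaling}, satisfies
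\begin{equation}\label{defect}
\|\nabla P(\rho^\e)-\mu\rho^\e\nabla\phi^\e+\rho^\e u^\e\|_{L^1(B^s)}+\|A\phi^\e-a\rho^\e\|_{L^1(B^s)}\le C\e
\end{equation}
and
\begin{equation}\label{error}
\begin{aligned}
\|\rho^\e-\rho^*\|_{\Lt^\infty(B^{s-1})\cap L^1(B^{s+1})}+\|u^\e-u^*\|_{L^1(B^s)}
&+\|\phi^\e-\phi^*\|_{L^1(B^{s+1}\cap B^{s+2})}\\
&\le C\big(\e+\|\rho_0-\rho_0^*\|_{s-1}\big).
\end{aligned}
\end{equation}
Here the time norms are taken over $\tau\in\R_+$, and $C$ is independent of $\e$.
\end{theorem}

The other two results of \cite{CHS}, on time decay and on \eqref{KS} in $L^p$-based spaces, are not revisited.

\subsection{Strategy of proofs}

The proof in \cite{CHS} consists of two separate analyses. At low frequencies, the system is partially diagonalized, and linear remainders are absorbed by lowering $k$. At high frequencies, a nine-term functional is used. It contains the dyadic blocks of the zero-order nonlinearity $H(n)$, so that $\partial_tH(n)$ must be estimated as well, and a new composition lemma is proved to handle $H(n)$. Two observations allow us to replace all this by one energy estimate.

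\medskip\noindent\textbf{The choice of unknowns.} We work with $U:=(q,u,\theta)$, where
\begin{equation}\label{unk}
q:=n-\Phi,\qquad \theta:=\mu\psi-\Phi,\qquad \Phi:=\mu aA^{-1}r .
\end{equation}
The function $\theta/\mu$ is the effective concentration of \cite{CHS}. The function $q$ is the chemical potential of \eqref{KS}, that is, the first variation of its free energy (compare \cite{LT}). The force becomes $\nabla\theta-\nabla q$, while $\partial_t\Phi$ is given by the conservation of mass. Hence $H(n)$ disappears from the equations, and every nonlinear term contains the damped quantity $u$. The linear part of the new system is
\[
\partial_tq+K\dv u=0,\qquad \partial_tu+\e^{-1}u+\nabla q=\nabla\theta,\qquad \partial_t\theta+A\theta=\kappa A^{-1}\dv u,
\]
where $K:=c_0-\kappa A^{-1}$. Condition \eqref{stab} says exactly that the symbol of $K$ is bounded below by a positive constant.

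\medskip\noindent\textbf{The weight of $\theta$.} Test these equations with $(q,Ku,KW\theta)$, where $W$ is a Fourier multiplier. The terms coupling $u$ and $\theta$ add up to $\ip{Ku}{(1-\kappa A^{-1}W)\nabla\theta}$. The choice $W=A/\kappa$ would cancel them, but it costs a derivative of $\psi_0$ which $\X_0$ does not control uniformly in $\e$. We take instead
\begin{equation}\label{W}
W:=A(A+\kappa)^{-1},\qquad\text{so that}\qquad 1-\kappa A^{-1}W=W\quad\text{and}\quad \frac{b}{b+\kappa}\le W\le1 .
\end{equation}
Since $-\Delta W^2\le AW$ and $\e<1$, the coupling uses at most half of the dissipation:
\begin{equation}\label{half}
|\ip{Ku}{W\nabla\theta}|\le\frac1{2\e}\ip{Ku}{u}+\frac12\ip{KWA\theta}{\theta}.
\end{equation}

After adding the cross term of \cite{Ka,BZ}, we get an estimate that closes by itself at all frequencies. The damped modes of \cite{CD1,CHS} which appear in $\X$ are bounded afterwards, each from its own equation. Energies containing a Fourier multiplier also occur in \cite{DM}. To our knowledge, the use of $q$ as an unknown for \eqref{HPC} and the weight \eqref{W} are new.

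\section{Global well-posedness for the HPC system}\label{s3}

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2$, and $f_j:=\Dj f$. Constants hidden in $\lesssim$ and $\sim$ do not depend on $\e$, $j$ or time. Set
\[
\omega_j:=1+\e2^j,\qquad \lambda_j:=\frac{\e2^{2j}}{\omega_j^2},\qquad
\|f\|_E:=\sum_{j\in\mathbb Z}2^{js}\omega_j\|f_j\|,\qquad
\|f\|_D:=\sum_{j\in\mathbb Z}2^{js}\omega_j\lambda_j\|f_j\|.
\]
Thus $E$ is the space $B^s\cap B^{s+1}$ with the norm $\|f\|_s+\e\|f\|_{s+1}$. By \eqref{prod} it is an algebra, uniformly in $\e$. From $\e2^{J_\e}\sim1$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{norms}
\|f\|_E\sim\|f\|^\ell_s+\e\|f\|^h_{s+1},\qquad
\|f\|_D\sim\e\|f\|^\ell_{s+2}+\|f\|^h_{s+1},\qquad
\e\|f\|_{s+1}^2\le\|f\|_E\|f\|_D .
\end{equation}

A solution $V:=(n,u,\psi)$ of \eqref{sys} is called \emph{smooth} if it is continuous in time with values in $H^m$, where $m:=d+3$. In Subsections \ref{s31} and \ref{s32}, $V$ is a smooth solution on $[0,T]$ such that
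\begin{equation}\label{small}
\|(n,u)\|_{\Lt^\infty_T(E)}\le\delta .
\end{equation}
The constant $\delta\in(0,1)$ is small and independent of $\e$. In particular, $\|(n,u,G(n))\|_{L^\infty}\lesssim\delta$ and $|n|\le\delta_0/2$.

\subsection{Analysis at all frequencies}\label{s31}

We first check that \eqref{unk} is a good change of unknowns.

\begin{lemma}\label{L1}
For $Z=E$, $D$ or $\Lt^\infty_t(E)$, we have $\|r\|_Z\lesssim\|n\|_Z$ and $\|U\|_Z\sim\|V\|_Z$.
\end{lemma}

\begin{proof}
We claim that $\|H(n)\|_Z\lesssim\delta\|n\|_Z$. For $Z\neq D$, this follows from Lemma \ref{A1}, since $H(n)=nF(n)$ with $F$ smooth and $F(0)=0$. For $Z=D$, write $\nabla H(n)=H'(n)\nabla n^\ell+H'(n)\nabla n^h$. As $\omega_j\lambda_j\le\min\{\e2^{2j},2^j\}$, Lemma \ref{A1} and \eqref{norms} give
\[
\|H(n)\|_D\lesssim\e\|H'(n)\nabla n^\ell\|_{s+1}+\|H'(n)\nabla n^h\|_s
\lesssim\|n\|_s\|n\|_D+\e\|n\|_{s+1}^2\lesssim\delta\|n\|_D .
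\]
The claim implies $\|r\|_Z\lesssim\|n\|_Z$, and hence $\|U\|_Z\lesssim\|V\|_Z$. Conversely, since $\mu c_0c_1=\kappa$,
\[
n=c_0K^{-1}\big(q+\mu A^{-1}H(n)\big),\qquad \mu\psi=\theta+n-q .
\]
The symbols of $K^{-1}$ and $A^{-1}$ are bounded, so the term $H(n)$ is absorbed when $\delta$ is small.
\end{proof}

The mass equation gives $\partial_t\Phi=-\kappa A^{-1}\dv u-\gamma$ with $\gamma:=\mu aA^{-1}\dv(ru)$, and the last equation of \eqref{sys} means that $\mu\partial_t\psi=-A\theta$. Writing $G=G(n)$ and applying $\Dj$, we therefore obtain
\begin{equation}\label{sysj}
\left\{\begin{aligned}
&\partial_tq_j+u\cdot\nabla q_j+(K+G)\dv u_j=\cR^1_j,\\
&\partial_tu_j+u\cdot\nabla u_j+\e^{-1}u_j+\nabla q_j-\nabla\theta_j=\cR^2_j,\\
&\partial_t\theta_j+A\theta_j-\kappa A^{-1}\dv u_j=\cR^3_j,
\end{aligned}\right.
\end{equation}
where
\[
\cR^1_j:=[u,\Dj]\cdot\nabla q+[G,\Dj]\dv u+(\gamma-u\cdot\nabla\Phi)_j,\qquad
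\cR^2_j:=[u,\Dj]\cdot\nabla u,\qquad \cR^3_j:=\gamma_j .
\]
Our Lyapunov functional is
\[
\cL_j:=\underbrace{\|q_j\|^2+\ip{(K+G)u_j}{u_j}+\ip{KW\theta_j}{\theta_j}}_{=:\ \mathcal E_j}
+\frac{\eta\e}{\omega_j^2}\ip{u_j}{\nabla q_j}.
\]

\begin{lemma}\label{L2}
There are $\eta,c>0$, independent of $\e$, such that for all $j\in\mathbb Z$ we have $\cL_j\sim\|U_j\|^2$ and
\begin{equation}\label{lyap}
\frac d{dt}\cL_j+c\big(\lambda_j\cL_j+\e^{-1}\|u_j\|^2\big)\lesssim g_j\sqrt{\cL_j},
\end{equation}
where $g_j:=\|\cR_j\|+\big(\|\nabla u\|_{L^\infty}+\e\|\nabla n\|_{L^\infty}^2\big)\|U_j\|$.
\end{lemma}

\begin{proof}
The symbols of $K$ and $W$ lie between positive constants, $G$ is small, and $\e2^j\le\omega_j^2$. Hence $\cL_j\sim\|U_j\|^2$ for small $\eta$.

Test \eqref{sysj} with $(q_j,(K+G)u_j,KW\theta_j)$. For the transport of $u_j$, use $K+G=P'(\rho)-\kappa A^{-1}$ and
\begin{equation}\label{transport}
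\partial_tP'(\rho)+\dv(P'(\rho)u)=\big(P'(\rho)-\rho P''(\rho)\big)\dv u .
\end{equation}
Taking \eqref{W} into account, we find
\begin{align*}
\frac12\frac d{dt}\mathcal E_j&+\e^{-1}\ip{Ku_j}{u_j}+\ip{KWA\theta_j}{\theta_j}-\ip{Ku_j}{W\nabla\theta_j}\\
={}&\ip{Gu_j}{\nabla\theta_j-\e^{-1}u_j}+\kappa\ip{A^{-1}u_j}{u\cdot\nabla u_j}+\ip{q_j\nabla G}{u_j}\\
&+\frac12\int\Big(q_j^2+\big(P'(\rho)-\rho P''(\rho)\big)|u_j|^2\Big)\dv u\,dx
+\ip{\cR_j}{(q_j,(K+G)u_j,KW\theta_j)} .
\end{align*}
Let $\mathcal H_j:=\e^{-1}\|u_j\|^2+\|\nabla\theta_j\|^2$. By \eqref{half}, the last three terms on the left add up to at least a positive multiple of $\mathcal H_j$. On the right, the first two terms are $O(\delta\mathcal H_j)$, because $\|A^{-1}u_j\|\|\nabla u_j\|\lesssim\|u_j\|^2$. The third is at most $C\sqrt\e\|\nabla n\|_{L^\infty}\|q_j\|\sqrt{\mathcal H_j}$, and the last two are $O(g_j\|U_j\|)$. For small $\delta$, Young's inequality yields, with some $c'>0$,
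\begin{equation}\label{en}
\frac d{dt}\mathcal E_j+c'\mathcal H_j\lesssim g_j\|U_j\| .
\end{equation}

Next, the first two equations of \eqref{sysj} and the boundedness of $u$ and $G$ give
\begin{align*}
\frac d{dt}\ip{u_j}{\nabla q_j}+\|\nabla q_j\|^2
={}&\ip{\nabla\theta_j-\e^{-1}u_j-u\cdot\nabla u_j+\cR^2_j}{\nabla q_j}\\
&+\ip{(K+G)\dv u_j+u\cdot\nabla q_j-\cR^1_j}{\dv u_j}\\
\le{}&\frac12\|\nabla q_j\|^2+C\e^{-1}\omega_j^2\,\mathcal H_j+C2^j\|\cR_j\|\|U_j\| .
\end{align*}
Multiply this by $\eta\e\omega_j^{-2}$, with $C\eta\le c'/2$, and add it to \eqref{en}. The resulting dissipation controls $\lambda_j\|q_j\|^2+\mathcal H_j$. Since $\lambda_j\le\min\{\e^{-1},2^{2j}\}$, we get \eqref{lyap}.
\end{proof}

Summation over $j$ now gives a closed inequality for
\[
\Y(t):=\|U\|_{\Lt^\infty_t(E)}+\|U\|_{L^1_t(D)}+\e^{-\frac12}\|u\|_{\Lt^2_t(E)}+\|u\|_{L^1_t(B^{s+1})}.
\]

\begin{lemma}\label{L3}
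For $t\in[0,T]$, we have $\Y(t)\lesssim\|V(0)\|_E+\Y(t)^2$.
\end{lemma}

\begin{proof}
Let $M_j:=\|U_j(0)\|+\int_0^tg_j$. Integrating \eqref{lyap}, first after division by $\sqrt{\cL_j}$ and then as it stands, we get
\begin{equation}\label{block}
\|U_j\|_{L^\infty_t(L^2)}+\lambda_j\|U_j\|_{L^1_t(L^2)}+\e^{-\frac12}\|u_j\|_{L^2_t(L^2)}\lesssim M_j .
\end{equation}
We also have $2^j\|u_j\|_{L^1_t(L^2)}\lesssim\omega_jM_j$. If $\e2^j\ge1$, this is contained in \eqref{block}, because $2^j\le2\omega_j\lambda_j$. If $\e2^j\le1$, test the second equation of \eqref{sysj} with $u_j$ to obtain
\[
\e^{-1}\|u_j\|_{L^1_t(L^2)}\lesssim M_j+2^j\|U_j\|_{L^1_t(L^2)}\lesssim(1+2^j\lambda_j^{-1})M_j\lesssim(\e2^j)^{-1}M_j .
\]
Consequently $\Y(t)\lesssim\sum_j2^{js}\omega_jM_j$.

It remains to sum the $g_j$. Since $\|A^{-1}f\|_E\lesssim\|f\|_s$, Lemma \ref{A1} gives
\[
\|\gamma\|_E+\|u\cdot\nabla\Phi\|_E\lesssim\|ru\|_{s+1}+\|u\|_E\|r\|_{s+1}
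\lesssim\|u\|_{s+1}\|n\|_s+\|n\|_{s+1}\|u\|_E .
\]
By \eqref{comm} with $\sigma=s$ and $\sigma=s+1$, the commutators contribute at most a multiple of $\|u\|_{s+1}\|U\|_E+\|n\|_{s+1}\|u\|_E$. Moreover, \eqref{norms}, \eqref{small} and Lemma \ref{L1} show that $\e\|n\|_{s+1}^2\lesssim\min\{1,\|U\|_E\}\|U\|_D$. Therefore
\begin{equation}\label{quad}
\begin{aligned}
\sum_j2^{js}\omega_jg_j&\lesssim\big(\|u\|_{s+1}+\e\|n\|_{s+1}^2\big)\|U\|_E+\|n\|_{s+1}\|u\|_E\\
&\lesssim\big(\|u\|_{s+1}+\|U\|_D\big)\|U\|_E+\e^{-1}\|u\|_E^2 .
\end{aligned}
\end{equation}
The integral of the last line over $[0,t]$ is at most $\Y(t)^2$.
\end{proof}

\subsection{The damped modes}\label{s32}

The remaining parts of $\X$ require no further absorption argument.

\begin{lemma}\label{L4}
For $t\in[0,T]$, we have $\X(t)\lesssim\mathcal B:=\X_0+\Y(t)+\Y(t)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $\Y$ controls $(n,u,\psi,r)$ in $\Lt^\infty_t(E)\cap L^1_t(D)$. In view of \eqref{norms}, we only have to treat $\theta$, $\partial_t\psi$, the high frequencies of $\psi$, and
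\[
w:=\e^{-1}u+\nabla n-\mu\nabla\psi .
\]
The equations for $n$ and $r$, together with the second inequality in \eqref{quad}, give
\begin{equation}\label{dt}
\|(\partial_tn,\partial_tr,u\cdot\nabla u)\|_{L^1_t(B^s)}\lesssim\int_0^t\big(\|u\|_{s+1}+\|n\|_{s+1}\|u\|_s\big)\lesssim\mathcal B .
\end{equation}
From $\partial_t\theta+A\theta=-\mu aA^{-1}\partial_tr$ and $\theta(0)=\mu\psi_0-\mu aA^{-1}r(0)$, we get
\[
\|\theta_j\|_{L^\infty_t(L^2)}+(1+2^{2j})\|\theta_j\|_{L^1_t(L^2)}
\lesssim\|\psi_j(0)\|+\frac{\|r_j(0)\|+\|\partial_tr_j\|_{L^1_t(L^2)}}{1+2^{2j}} .
\]
Sum over $j\le J_\e$ with the weight $2^{js}$, and over $j\ge J_\e-1$ with the weight $\e2^{j(s+2)}$. In the second range $2^j\ge\e2^j\gtrsim1$, so that
\[
\|\theta\|^\ell_{L^1_t(B^s\cap B^{s+2})}+\e\|\theta\|^h_{\Lt^\infty_t(B^{s+2})}+\|\theta\|^h_{L^1_t(B^{s+1}\cap B^{s+3})}\lesssim\mathcal B .
\]
This bounds the last term of $\X_L$ and both norms of $\partial_t\psi=-A\theta/\mu$. As $\psi=\theta/\mu+aA^{-1}r$, it also gives
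\[
\e\|\psi\|^h_{\Lt^\infty_t(B^{s+2})}+\|\psi\|^h_{L^1_t(B^{s+3})}
\lesssim\mathcal B+\|r\|_{\Lt^\infty_t(B^s)}+\|r\|^h_{L^1_t(B^{s+1})}\lesssim\mathcal B .
\]
Finally, $\e\partial_tw+w=-u\cdot\nabla u+\e\nabla\partial_t(n-\mu\psi)$, and $\e\nabla$ is bounded on low frequencies. Hence
\[
\|w\|^\ell_{L^1_t(B^s)}\lesssim\e\|w(0)\|^\ell_s+\|(u\cdot\nabla u,\partial_tn,\partial_t\psi)\|^\ell_{L^1_t(B^s)}\lesssim\mathcal B .\qedhere
\]
\end{proof}

\subsection{Global existence}

We follow the usual route of smoothing the data, as in \cite{DM}. It requires only rough estimates on bounded time intervals.

\begin{lemma}\label{L5}
Let $V^1,V^2\in\mathcal C([0,T];E)$ solve \eqref{sys}, with $|n^i|\le\delta_0$ and $\|(n^i,u^i)\|_E\le M$. There is $C_*=C_*(\e,T,M)$ such that, on $[0,T]$,
\begin{enumerate}
\item[\rm(i)] $\|(V^1-V^2)(t)\|_s\le C_*\|(V^1-V^2)(0)\|_s$;
\item[\rm(ii)] $\|V^1(t)\|_{H^m}\le C_*\|V^1(0)\|_{H^m}$, if $V^1$ is smooth.
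\end{enumerate}
\end{lemma}

\begin{proof}
The functions $u^1$ and $p:=c_0+G(n^1)\ge c_0/2$ are bounded and Lipschitz. Suppose that $V'=(n',u',\psi')\in\mathcal C([0,T];L^2)$ and $R\in L^1(0,T;L^2)$ satisfy
\[
\big(\partial_tn'+u^1\cdot\nabla n'+p\dv u',\ \
\partial_tu'+u^1\cdot\nabla u'+\e^{-1}u'+\nabla n'-\mu\nabla\psi',\ \
\partial_t\psi'+A\psi'\big)=R .
\]
Test with $(n',pu',\psi')$, which is justified by Friedrichs mollification. After integrating by parts and using \eqref{transport}, the only unsigned term containing a derivative of $V'$ is $\mu\ip{pu'}{\nabla\psi'}$. It is handled by the dissipation $\|\nabla\psi'\|^2$ and Young's inequality. Gronwall's lemma then gives
\begin{equation}\label{rough}
\|V'(t)\|\le C_*\Big(\|V'(0)\|+\int_0^t\|R\|\Big).
\end{equation}

For (i), let $\widetilde V:=V^1-V^2$ and take $V'=\widetilde V_j$. The components of the source $R=R(j)$ are
\begin{gather*}
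[u^1,\Dj]\cdot\nabla\widetilde n+[G(n^1),\Dj]\dv\widetilde u
-\Dj\big(\widetilde u\cdot\nabla n^2+(G(n^1)-G(n^2))\dv u^2\big),\\
[u^1,\Dj]\cdot\nabla\widetilde u-\Dj(\widetilde u\cdot\nabla u^2),\qquad\qquad a\Dj(r^1-r^2).
\end{gather*}
By Lemma \ref{A1} and \eqref{diff}, $\sum_j2^{js}\|R(j)\|\le C_*\|\widetilde V\|_s$. For (ii), take $V'=\partial^\beta V^1$ with $|\beta|\le m$. Then
\[
R=\big([u^1,\partial^\beta]\cdot\nabla n^1+[G(n^1),\partial^\beta]\dv u^1,\ [u^1,\partial^\beta]\cdot\nabla u^1,\ a\partial^\beta r^1\big),
\]
and $\|R\|\le C_*\|V^1\|_{H^m}$ by Lemma \ref{A2}. In both cases, sum \eqref{rough} and apply Gronwall's lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} The data $V_0$ satisfy $\|V_0\|_E\lesssim\X_0\le\alpha$. Assume first that $V_0\in H^m$. Let $V$ be the maximal smooth solution with $|n|<\delta_0$ given by Lemma \ref{A3}, defined on $[0,T^*)$. By dominated convergence, $\Y(t)$ and $\|(n,u)\|_{\Lt^\infty_t(E)}$ are continuous in $t$. Both are $O(\|V_0\|_E)$ at $t=0$.

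Let $\alpha$ be small. As long as \eqref{small} holds, Lemma \ref{L3} and continuity force $\Y\lesssim\|V_0\|_E$. Lemma \ref{L1} then gives \eqref{small} with $\delta/2$ in place of $\delta$. So \eqref{small} holds for all $T<T^*$. Lemmas \ref{L5}(ii) and \ref{A3} imply $T^*=\infty$, and Lemma \ref{L4} yields \eqref{main}.

For general data, let $V^N$ be the global solution issued from $\sum_{|j|\le N}\Dj V_0\in H^m$. This truncation increases neither $\X_0$ nor $\|V_0\|_E$, and converges to $V_0$ in $B^s$. By Lemma \ref{L5}(i) and \eqref{diff}, $(V^N,r^N)$ converges to a limit $(V,r)$ in $\mathcal C([0,T];B^s)$ for every $T$. The convergence is uniform and the gradients are bounded, so $V$ solves \eqref{sys}.

Each dyadic block of $(V^N,r^N)$ converges in $\mathcal C([0,T];L^2)$. Since $\partial_t\psi=ar-A\psi$, the same is true of every function appearing in $\X$. Fatou's lemma for series gives \eqref{main} for $V$. Finally, the blocks of $V$ are continuous in time, and the $\Lt^\infty$ bounds make their series converge uniformly in time. This proves \eqref{class}.

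\subsection{Uniqueness}

Any solution in the class \eqref{class} belongs to $\mathcal C(\R_+;E)$. Suppose that it coincides with the solution just constructed on $[0,t_0]$, for some $t_0\ge0$. Then $|n(t_0)|\le\delta_0/2$, so that $|n|\le\delta_0$ for a short time after $t_0$. By Lemma \ref{L5}(i), the two solutions also coincide during that time. By continuity they coincide on $\R_+$, and Theorem \ref{T1} is proved.\qed

\section{Relaxation limit}\label{s4}

We now prove Theorem \ref{T2}. The argument is that of \cite[Section 5]{CHS}, written in terms of $q$. Time norms refer to the variable $\tau$.

\subsection{The Keller-Segel equations}

Regard $q$ in \eqref{unk} as a function $Q(r)$ of $r$. Then
\[
\rho\nabla Q(r)=K\nabla r+\mathcal N(r),\qquad
\mathcal N(r):=\big(P'(\bar\rho+r)-c_0\big)\nabla r-\mu a\,r\nabla A^{-1}r .
\]
With $r^*:=\rho^*-\bar\rho$, System \eqref{KS} becomes
\[
\partial_\tau r^*-K\Delta r^*=\dv\mathcal N(r^*),\qquad u^*=-\nabla Q(r^*),\qquad \phi^*=\tfrac ab\bar\rho+aA^{-1}r^* .
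\]
Let $S^\sigma:=\Lt^\infty(B^\sigma)\cap L^2(B^{\sigma+1})\cap L^1(B^{\sigma+2})$ and $S:=L^\infty(B^s)\cap L^2(B^{s+1})$. As $K\ge c_0-\kappa/b$, an energy estimate on each block shows that
\begin{equation}\label{heat}
\partial_\tau f-K\Delta f=\dv g\quad\Longrightarrow\quad\|f\|_{S^\sigma}\lesssim\|f(0)\|_\sigma+\|g\|_{L^1(B^{\sigma+1})} .
\end{equation}
Both terms of $\mathcal N$ have the form $F(r)\nabla\mathcal Mr$, where $F(0)=0$ and $\mathcal M$ is a bounded multiplier. Let $r^1,r^2$ be small in $S$ and put $\widetilde r:=r^1-r^2$. Applying \eqref{prod} and \eqref{diff} to $(F(r^1)-F(r^2))\nabla\mathcal Mr^1+F(r^2)\nabla\mathcal M\widetilde r$, we get
\begin{align}
\|\mathcal N(r^1)-\mathcal N(r^2)\|_{L^1(B^{s+1})}&\lesssim\|(r^1,r^2)\|_{S^s}\|\widetilde r\|_{S^s},\label{N1}\\
\|\mathcal N(r^1)-\mathcal N(r^2)\|_{L^1(B^{s})}&\lesssim\|(r^1,r^2)\|_{S}\|\widetilde r\|_{L^2(B^s)\cap L^1(B^{s+1})}.\label{N2}
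\end{align}
By \eqref{heat} and \eqref{N1}, the contraction principle gives a unique solution $r^*$ in a small ball of $S^s\cap\mathcal C(\R_+;B^s)$, and $\|r^*\|_{S^s}\lesssim\|\rho_0^*-\bar\rho\|_s$.

\subsection{Quantitative error estimates}

We have $\|w\|^h_s\lesssim\|(n,u)\|^h_{s+1}+\|\psi\|^h_{s+3}$ and $\|\partial_t\psi\|^h_s\lesssim\|\partial_t\psi\|^h_{s+1}$. So \eqref{main} bounds $w$ and $A\theta=-\mu\partial_t\psi$ in $L^1(\R_+,dt;B^s)$. Let $r^\e,w^\e,\theta^\e$ denote $r,w,\theta$ as functions of $\tau$. Since $d\tau=\e\,dt$, we obtain, using \eqref{norms} for the second bound,
\begin{equation}\label{Oe}
\|w^\e\|_{L^1(B^s)}+\|\theta^\e\|_{L^1(B^s\cap B^{s+2})}\lesssim\e\X_0,\qquad \|r^\e\|_S\lesssim\X_0 .
\end{equation}
The two functions in \eqref{defect} are $\rho^\e w^\e$ and $A\theta^\e/\mu$, so \eqref{defect} follows.

Next, $u^\e=-\nabla Q(r^\e)+w^\e+\nabla\theta^\e$. Hence $\widetilde r:=r^\e-r^*$ solves
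\[
\partial_\tau\widetilde r-K\Delta\widetilde r=\dv\big(\mathcal N(r^\e)-\mathcal N(r^*)-\rho^\e(w^\e+\nabla\theta^\e)\big).
\]
Apply \eqref{heat} with $\sigma=s-1$ on a bounded time interval. There the right-hand side of \eqref{N2} is finite, and it can be absorbed. With \eqref{Oe}, this gives $\|\widetilde r\|_{S^{s-1}}\lesssim\e+\|\rho_0-\rho_0^*\|_{s-1}$, uniformly in the interval. Finally,
\[
u^\e-u^*=w^\e+\nabla\theta^\e-\nabla\big(Q(r^\e)-Q(r^*)\big),\qquad \phi^\e-\phi^*=\theta^\e/\mu+aA^{-1}\widetilde r,
\]
and $\|Q(r^\e)-Q(r^*)\|_{L^1(B^{s+1})}\lesssim\|\widetilde r\|_{S^{s-1}}$ by \eqref{diff}. This proves \eqref{error}.\qed

\section{Appendix}\label{s5}

\subsection{Functional spaces}

Let $(\Dj)_{j\in\mathbb Z}$ be the homogeneous Littlewood-Paley decomposition of \cite[Chapter 2]{BCD}. The symbols are nonnegative, are supported in $\{\frac342^j\le|\xi|\le\frac832^j\}$, and add up to $1$ for $\xi\ne0$. For distributions whose low-frequency cut-offs tend to $0$ in $L^\infty$, we set
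\[
\|f\|_\sigma:=\sum_j2^{j\sigma}\|f_j\|,\qquad
\|f\|_{\Lt^\varrho_t(B^\sigma)}:=\sum_j2^{j\sigma}\|f_j\|_{L^\varrho(0,t;L^2)} .
\]
The norm of $\Lt^\varrho_t(E)$ is defined in the same way, with the weight $2^{js}\omega_j$. By Minkowski's inequality, $\Lt^\varrho_t$ norms dominate $L^\varrho_t$ norms, with equality for $\varrho=1$. The space $\mathcal C_b(\R_+;B^\sigma)$ consists of the continuous functions with finite $\Lt^\infty$ norm.

A superscript $\ell$ on a norm restricts the sum to $j\le J_\e$, and a superscript $h$ restricts it to $j\ge J_\e-1$. We put $f^\ell:=\sum_{j<J_\e}f_j$ and $f^h:=f-f^\ell$, so that $\|f^\ell\|_\sigma\le\|f\|^\ell_\sigma$ and $\|f^h\|_\sigma\le\|f\|^h_\sigma$. By Plancherel's theorem, $\|\nabla f_j\|\sim2^j\|f_j\|$, and multipliers with bounded symbols are bounded for all these norms. The space $B^s$ is complete and embeds in the bounded continuous functions.

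\subsection{Technical lemmas}

The first lemma is classical; see \cite[Corollary 2.54, Theorem 2.61, Lemma 2.100]{BCD} and, for this homogeneous form of the commutator estimate, the appendix of \cite{CD1}. We write $[f,\Dj]g:=f\Dj g-\Dj(fg)$.

\begin{lemma}\label{A1}
For $\sigma\in\{s,s+1\}$,
\begin{gather}
\|fg\|_\sigma\lesssim\|f\|_s\|g\|_\sigma+\|f\|_\sigma\|g\|_s,\label{prod}\\
\sum_j2^{j\sigma}\|[f,\Dj]\nabla g\|\lesssim\|f\|_{s+1}\|g\|_\sigma .\label{comm}
\end{gather}
If $F$ is smooth, $F(0)=0$ and $f$ stays in a bounded set of $B^s$, then $\|F(f)\|_\sigma\lesssim\|f\|_\sigma$. The product and composition estimates also hold for the corresponding $\Lt^\infty_t$ norms.
\end{lemma}

Writing $F(f)-F(g)=(f-g)\int_0^1F'(g+z(f-g))\,dz$, we deduce that, for $f,g$ in a bounded set of $B^s$,
\begin{equation}\label{diff}
\|F(f)-F(g)\|_\sigma\lesssim\|f-g\|_\sigma+\|(f,g)\|_\sigma\|f-g\|_s,\qquad\sigma\in\{s,s+1\}.
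\end{equation}

\begin{lemma}[Moser inequalities, {\cite[Chapter 2]{Ma}}]\label{A2}
For $|\beta|\le m$,
\[
\|[f,\partial^\beta]\nabla g\|\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^m}+\|\nabla g\|_{L^\infty}\|f\|_{H^m}.
\]
If $F$ is smooth, $F(0)=0$ and $f$ stays in a bounded set of $L^\infty$, then $\|F(f)\|_{H^m}\lesssim\|f\|_{H^m}$.
\end{lemma}

Once its second equation is multiplied by $P'(\rho)$, System \eqref{sys} is a symmetric hyperbolic system for $(n,u)$, with a source depending on $(n,u,\nabla\psi)$, coupled to a heat equation for $\psi$. As $m\ge[d/2]+2$, Kawashima's local existence theorem applies to it, as was already noted in \cite{DS}. It takes the following form.

\begin{lemma}[{\cite[Theorem 2.9]{Ka}}]\label{A3}
For every $\e,M>0$ there is $T>0$ such that data with $\|V_0\|_{H^m}\le M$ and $|n_0|\le\delta_0/2$ generate a unique solution $V\in\mathcal C([0,T];H^m)$ of \eqref{sys} with $|n|<\delta_0$.
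\end{lemma}

\end{document}
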